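\documentclass[11pt,reqno]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,esint,a4wide}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\XX}{\mathsf{X}}
\newcommand{\dist}{\mathsf{d}}
\newcommand{\mass}{\mathsf{m}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\DIFF}{\mathrm{D}}
\newcommand{\heat}{\mathrm{h}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\RCD}{\mathrm{RCD}}
\newcommand{\BV}{\mathrm{BV}}
\newcommand{\LIP}{\mathrm{LIP}}
\newcommand{\LIPb}{\mathrm{LIP_b}}
\newcommand{\LIPbs}{\mathrm{LIP_{bs}}}
\newcommand{\Lp}{\mathrm{L}}
\newcommand{\HS}{\mathrm{H}^{1,2}(\XX)}
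\newcommand{\HC}{\mathrm{H}^{1,2}_{\mathrm C}(T\XX)}
\newcommand{\Test}{\mathrm{Test}(\XX)}
\newcommand{\capa}{\mathrm{Cap}}
\newcommand{\tancap}{\mathrm{L}^0_{\capa}(T\XX)}
\newcommand{\per}{\mathrm{Per}}
\newcommand{\Cc}{C_{\mathrm c}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\lip}{lip}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Hess}{Hess}
\newcommand{\fr}{\penalty-20\null\hfill$\blacksquare$}

\begin{document}
\title[The Vol'pert chain rule on RCD spaces]{A short proof of the Vol'pert chain rule\\ on RCD spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Vol'pert chain rule for vector valued functions of bounded variation on $\RCD(K,N)$ spaces, a theorem of Brena and Gigli. A commutator estimate for the heat flow yields a Leibniz rule. Read at a single point, this rule is the sine addition law, and solving it produces both the two traces of the function and the chain rule. No blow-up analysis is needed. If the traces are defined through the heat flow, the directional form of the formula also holds on $\RCD(K,\infty)$ spaces.
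\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}
If $F$ is a function of bounded variation with values in $\RR^n$ and $\varphi$ is Lipschitz and of class $C^1$, Vol'pert's formula (\cite{Vol67}, see also \cite{AFP00}) states that
\begin{equation}\label{eq:intro}
\DIFF(\varphi\circ F)=\left(\int_0^1\nabla\varphi\big(tF^r+(1-t)F^l\big)\dd t\right)\DIFF F,
\end{equation}
where $F^l,F^r$ are the two traces of $F$, equal to each other off the jump set. On a metric measure space, even the fact that there are only two traces is a problem. Doubling and Poincar\'e inequalities bound their number (\cite{CKS23}), but three half-lines glued at their origins show that this number can exceed two.

Brena and Gigli proved \eqref{eq:intro} on $\RCD(K,N)$ spaces in \cite[Theorem 3.38]{BG22a}. They start from the De Giorgi theory of \cite{ABS19,BPS23a,BPS23b}: sets of finite perimeter blow up to half-spaces of a fixed dimension, and the perimeter is a fixed multiple of the codimension one Hausdorff measure on the essential boundary. They then compare the normals of different sets, construct the traces, and prove in turn the scalar chain rule, the Leibniz rule and the chain rule for monomials. Polynomial approximation and truncation complete the argument. We know of no other proof in this setting. The formula is quoted in \cite{BG22b}, and it is an input to the chain rule for Lipschitz $\varphi$ in \cite{BG23}.

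\bigskip

In this note we prove \eqref{eq:intro} without the De Giorgi theory and without those intermediate results. We fix a regular vector field $v$ and work with the derivative $\DIFF_vf$ of $f$ along $v$, which is an ordinary signed measure. Differentiating one integral along the heat flow $\heat_t$, we obtain
\[
\DIFF_v(fg)=\lim_{t\searrow0}\big(\heat_tf\,\DIFF_vg+\heat_tg\,\DIFF_vf\big)
\]
for bounded $f,g\in\BV(\XX)$ (Proposition \ref{prop:leibniz}). Now take $f=\varphi\circ F$ and $g=\rho\circ F$. Call $L(\varphi)$ the density of $\DIFF_v(\varphi\circ F)$ at a point $x$, and $\sigma(\varphi)$ the value at $x$ of a weak limit of $\heat_t(\varphi\circ F)$. The Leibniz rule becomes
\begin{equation}\label{eq:sineintro}
L(\varphi\rho)=\sigma(\varphi)L(\rho)+\sigma(\rho)L(\varphi).
\end{equation}
A few lines of algebra (Lemma \ref{lem:sine}) show that, unless $L=0$, the measure $\sigma$ is the mean of two Dirac masses and $L$ is a Vol'pert average between the two atoms. This is already the chain rule (Theorem \ref{thm:infty}). Jump and diffuse parts are treated together, and $F$ need not be bounded.

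So far the space may be infinite dimensional. When $N<\infty$, the Gaussian bounds and Ambrosio's density estimate identify the two atoms with the traces defined through balls (Proposition \ref{prop:support}). The Gauss--Green formula of \cite{BPS23a}, whose proof involves no blow-up, then lets us pass from $\DIFF_vF$ to $\DIFF F$. This gives the theorem of Brena and Gigli in its original generality (Theorem \ref{thm:main}). The results that we quote are stated in Section \ref{sec:prel}, and all of them predate \cite{BG22a}.

\bigskip

Several ideas are borrowed. Deriving the vectorial chain rule from a Leibniz rule is also the plan of \cite{BG22a}, although there the Leibniz rule comes after the structure theory. The interpolation in Proposition \ref{prop:leibniz} is that of the commutator estimate of Ambrosio and Trevisan \cite{AT14}, which becomes easier for $\BV$ functions. Ambrosio and Figalli \cite{AF11} used a product rule in Wiener spaces to show that the semigroup applied to $\chi_E$ converges weakly$^*$ to $1/2$ with respect to the perimeter. Equation \eqref{eq:sineintro} is the classical sine addition law, for which the alternative between differences of characters and point derivations is well known (see \cite[Chapter 4]{Ste13}). Our contribution is to notice that this law, applied to the Young measure generated by the heat flow, can replace the structure theory.

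\section{Preliminaries}\label{sec:prel}
\subsection{RCD spaces}
Throughout, $(\XX,\dist,\mass)$ is an $\RCD(K,\infty)$ space with $\supp\mass=\XX$, and $\RCD(K,N)$ always means $N<\infty$. We use the first order calculus of \cite{Gig18}. We write $\|\cdot\|_p$ for the norm of $\Lp^p(\mass)$, $\lip$ for the slope and $\Lip$ for the Lipschitz constant. The spaces $\LIPb(\XX)$ and $\LIPbs(\XX)$ consist of the Lipschitz functions that are bounded and boundedly supported, respectively.

By \cite{AGS14,AGMR15}, the heat flow has a kernel $p_t$ such that each $p_t(x,\cdot)\mass$ is a probability measure. For $f\in\Lp^\infty(\mass)$ we always use the representative $\heat_tf(x)=\int f\,p_t(x,\cdot)\dd\mass$, which satisfies
\begin{equation}\label{eq:reg}
\Lip(\heat_tf)\le C\,t^{-1/2}\|f\|_\infty\quad\text{for }t\in(0,2].
\end{equation}
Hence, for $t>0$, $\heat_t$ maps $\Lp^2(\mass)\cap\Lp^\infty(\mass)$ into
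\[
\Test:=\{\zeta\in D(\Delta)\cap\LIPb(\XX):\Delta\zeta\in\HS\}.
\]
If $\zeta,p,q\in\Test$, then $\nabla p\cdot\nabla q\in\HS$ and
\begin{equation}\label{eq:hess}
\big|\nabla p\cdot\nabla(\nabla\zeta\cdot\nabla q)+\nabla q\cdot\nabla(\nabla\zeta\cdot\nabla p)-\nabla\zeta\cdot\nabla(\nabla p\cdot\nabla q)\big|\le2|\Hess\zeta|\,|\nabla p|\,|\nabla q|
\end{equation}
$\mass$-a.e., where $|\Hess\zeta|\in\Lp^2(\mass)$ (\cite[Section 3]{Sav14}, \cite[Theorem 3.3.8]{Gig18}). Our test vector fields are
\[
\VV:=\operatorname{span}\big\{\psi\nabla\zeta:\ \psi\in\LIPb(\XX),\ \zeta\in\Test,\ \Delta\zeta\in\Lp^\infty(\mass)\big\}.
\]
If $v\in\VV$, then $|v|$ and $\dive v$ belong to $\Lp^2(\mass)\cap\Lp^\infty(\mass)$. For $\psi\in\LIPb(\XX)$ we have $\psi v\in\VV$ and $\dive(\psi v)=v\cdot\nabla\psi+\psi\dive v$.

An $\RCD(K,N)$ space is locally uniformly doubling and supports a weak local $(1,1)$-Poincar\'e inequality (\cite{Stu06,Raj12}). Moreover, by \cite{JLZ16}, for $x,y\in\XX$ and $t\in(0,2]$,
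\begin{equation}\label{eq:gauss}
\frac{C^{-1}}{\mass(B_{\sqrt t}(x))}\,e^{-\dist(x,y)^2/(3t)}\le p_t(x,y)\le\frac{C}{\mass(B_{\sqrt t}(x))}\,e^{-\dist(x,y)^2/(5t)}.
\end{equation}

\subsection{Normed modules}
This subsection serves to give a meaning to the symbol $\DIFF F$, and is not used in Section \ref{sec:infty}. Let $\capa$ be the $2$-capacity and $\tancap$ the capacitary tangent module of \cite{DGP21}. Fields in $\HC$, in particular those in $\VV$, are identified with their quasi-continuous representatives in $\tancap$. If $\mu\ll\capa$ is a finite Borel measure, the fields $w\in\tancap$ with $|w|\in\Lp^2(\mu)$, taken up to $\mu$-a.e.\ equality, form a Hilbert space $\Lp^2_\mu(T\XX)$ (\cite[Section 1.3]{BPS23a}). Gradients of test functions generate $\tancap$ (\cite[Theorem 2.6]{DGP21}), so that for $w\in\tancap$
\begin{equation}\label{eq:gen}
w\cdot v=0\ \ \mu\text{-a.e.\ for every }v\in\VV\qquad\Longrightarrow\qquad|w|=0\ \ \mu\text{-a.e.}
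\end{equation}
The condition $\Delta\zeta\in\Lp^\infty(\mass)$ in the definition of $\VV$ causes no loss here. Indeed, any $\zeta\in\Test$ is the limit of $\varepsilon^{-1}\int_0^\varepsilon\heat_s\zeta\dd s$ in the graph norm of $\Delta$, and then the gradients converge in $\HC$, hence in $\tancap$.

\subsection{Functions of bounded variation}
The total variation $|\DIFF f|(A)$ on an open set $A$ is the infimum of $\liminf_k\int_A\lip(f_k)\dd\mass$ over all sequences of locally Lipschitz functions converging to $f$ in $\Lp^1_{\mathrm{loc}}(A)$. When $|\DIFF f|(\XX)<\infty$, it extends to a Borel measure. We write $f\in\BV(\XX)$ if in addition $f\in\Lp^1(\mass)$, and we put $\per(E,\cdot):=|\DIFF\chi_E|=\per(\XX\setminus E,\cdot)$.

We recall two facts about $f\in\BV(\XX)$ from \cite{Mir03,ADM14,DM14}. First, there are $f_k\in\LIPbs(\XX)$, equibounded if $f$ is bounded, such that
\begin{equation}\label{eq:approx}
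f_k\to f\text{ in }\Lp^1(\mass),\qquad\lip(f_k)\mass\rightharpoonup|\DIFF f|\text{ in duality with }C_{\mathrm b}(\XX).
\end{equation}
Second, let $E_s:=\{f>s\}$ for $s>0$ and $E_s:=\{f\le s\}$ for $s<0$. These sets have finite measure, and the coarea formula holds:
\begin{equation}\label{eq:coarea}
|\DIFF f|=\int_\RR\per(E_s,\cdot)\dd s.
\end{equation}

For $F\in\BV(\XX)^n$ we set $\mu_F:=\sum_i|\DIFF F_i|$. The total variation $|\DIFF F|$ used in \cite{BG22a} satisfies $|\DIFF F_i|\le|\DIFF F|\le\mu_F$, so it has the same null sets as $\mu_F$. If $\varphi\in\LIP(\RR^n)$ and $\varphi(0)=0$, composing $\varphi$ with approximating sequences for the $F_i$ gives
\begin{equation}\label{eq:comp}
\varphi\circ F\in\BV(\XX),\qquad|\DIFF(\varphi\circ F)|\le\Lip(\varphi)\,\mu_F.
\end{equation}

The next two results are used only in Section \ref{sec:finite}. Let $\HH^h$ be the codimension one spherical Hausdorff measure. On an $\RCD(K,N)$ space, $|\DIFF f|\ll\HH^h\ll\capa$ for every $f\in\BV(\XX)$, by \eqref{eq:coarea}, \cite[Lemma 5.2]{Amb02} and \cite[Theorem 1.12]{BPS23a}. The upper and lower densities of $E$ at $x$ are the upper and lower limits, as $r\searrow0$, of
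\[
\theta_r(E,x):=\frac{\mass(E\cap B_r(x))}{\mass(B_r(x))}.
\]
The first result depends only on the doubling and Poincar\'e inequalities.

\begin{thm}[{\cite[Theorems 5.3 and 5.4]{Amb02}}]\label{thm:ambrosio}
Let $E$ be a set of finite perimeter in an $\RCD(K,N)$ space. At $\HH^h$-a.e.\ point where $E$ has positive upper density, it has positive lower density.
\end{thm}

\begin{thm}[{\cite[Section 2]{BPS23a}}]\label{thm:GG}
Let $E$ be a set of finite perimeter and finite measure in an $\RCD(K,N)$ space. There is $\nu_E\in\tancap$, with $|\nu_E|=1$ $\per(E,\cdot)$-a.e., such that
\[
\int_E\dive v\dd\mass=-\int_\XX v\cdot\nu_E\dd\per(E,\cdot)\quad\text{for every }v\in\VV.
\]
\end{thm}

\section{The theory in arbitrary dimension}\label{sec:infty}
\subsection{Directional derivatives}
Let $f\in\BV(\XX)$ and $v\in\VV$. For $\psi\in\LIPb(\XX)$, \eqref{eq:approx} gives
\[
\left|\int_\XX f\dive(\psi v)\dd\mass\right|=\lim_k\left|\int_\XX\psi\,v\cdot\nabla f_k\dd\mass\right|\le\|v\|_\infty\int_\XX|\psi|\dd|\DIFF f|.
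\]
As $\LIPb(\XX)$ is dense in $\Lp^1(|\DIFF f|)$, there is a unique finite signed measure $\DIFF_vf$ such that
\begin{equation}\label{eq:defDv}
\int_\XX\psi\dd\DIFF_vf=-\int_\XX f\dive(\psi v)\dd\mass\quad\text{for every }\psi\in\LIPb(\XX).
\end{equation}
It depends linearly on $f$ and satisfies $|\DIFF_vf|\le\|v\|_\infty|\DIFF f|$ and $\DIFF_{\psi v}f=\psi\,\DIFF_vf$.

\begin{prop}[Leibniz rule]\label{prop:leibniz}
Let $f,g\in\BV(\XX)\cap\Lp^\infty(\mass)$ and $v\in\VV$. For every $\psi\in\LIPb(\XX)$,
\[
\int_\XX\psi\dd\DIFF_v(fg)=\lim_{t\searrow0}\left(\int_\XX\psi\,\heat_tf\dd\DIFF_vg+\int_\XX\psi\,\heat_tg\dd\DIFF_vf\right).
\]
\end{prop}
\begin{proof}
By \eqref{eq:comp}, $fg\in\BV(\XX)$. Replacing $v$ with $\psi v$, we may assume $\psi=1$. Constants may depend on $K,v,f,g$.

\noindent\textsc{Step 1}. We record two estimates. The first is
\begin{equation}\label{eq:deform}
\left|\int_\XX\big(\Delta p\;v\cdot\nabla q+\Delta q\;v\cdot\nabla p\big)\dd\mass\right|\le C\,\|\nabla p\|_2\|\nabla q\|_\infty\quad\text{for }p,q\in\Test.
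\end{equation}
By linearity it is enough to consider $v=\eta\nabla\zeta$. Multiply the expression inside the modulus in \eqref{eq:hess} by $\eta$, and integrate each of its three terms by parts. This bounds the left hand side of \eqref{eq:deform} by $\int H|\nabla p||\nabla q|\dd\mass$, where
\[
H:=2|\eta||\Hess\zeta|+2\Lip(\eta)|\nabla\zeta|+|\dive v|\in\Lp^2(\mass).
\]
The second estimate is
\begin{equation}\label{eq:rates}
\|\nabla\heat_sf\|_2\le Cs^{-1/4},\qquad\|\Delta\heat_sf\|_2\le Cs^{-3/4}\qquad\text{for }s\in(0,1).
\end{equation}
Indeed, the functions $f_k$ of \eqref{eq:approx} converge to $f$ also in $\Lp^2(\mass)$, so by \eqref{eq:reg}
\[
\|\nabla\heat_sf\|_2^2=-\int_\XX f\Delta\heat_{2s}f\dd\mass=\lim_k\int_\XX\nabla f_k\cdot\nabla\heat_{2s}f\dd\mass\le Cs^{-1/2}|\DIFF f|(\XX).
\]
Moreover, $\|\Delta\heat_sf\|_2\le s^{-1/2}\|\nabla\heat_{s/2}f\|_2$ by the spectral theorem.

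\noindent\textsc{Step 2}. Fix $t\in(0,1)$. For $s\in(0,t)$ put $p:=\heat_sf$, $q:=\heat_{t-s}g$ and
\[
I(s):=\int_\XX q\,v\cdot\nabla p\dd\mass=-\int_\XX p\dive(qv)\dd\mass.
\]
We let $s\searrow0$ in the second expression and $s\nearrow t$ in the first. By \eqref{eq:defDv},
\[
I(0^+)=\int_\XX\heat_tg\dd\DIFF_vf,\qquad I(t^-)=\int_\XX g\,v\cdot\nabla\heat_tf\dd\mass=-\int_\XX\heat_tf\dd\DIFF_vg-\int_\XX g\,\heat_tf\dive v\dd\mass.
\]
The curves $s\mapsto p$ and $s\mapsto q$ are of class $C^1$ from $(0,t)$ to $\HS$, hence
\begin{align*}
I'(s)&=-\int_\XX\Delta p\dive(qv)\dd\mass-\int_\XX\Delta q\;v\cdot\nabla p\dd\mass\\
&=-\int_\XX\big(\Delta p\;v\cdot\nabla q+\Delta q\;v\cdot\nabla p\big)\dd\mass-\int_\XX q\,\Delta p\dive v\dd\mass.
\end{align*}
By \eqref{eq:deform}, \eqref{eq:rates} and \eqref{eq:reg}, we have $|I'(s)|\le Cs^{-1/4}(t-s)^{-1/2}+Cs^{-3/4}$. Integrating over $(0,t)$,
\[
\left|\int_\XX\heat_tg\dd\DIFF_vf+\int_\XX\heat_tf\dd\DIFF_vg+\int_\XX g\,\heat_tf\dive v\dd\mass\right|\le Ct^{1/4}.
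\]
As $t\searrow0$, the third integral tends to $\int fg\dive v\dd\mass=-\DIFF_v(fg)(\XX)$.
\end{proof}

\subsection{The sine addition law}
For a measure $\sigma$ on $\RR^n$ we write $\sigma(\varphi):=\int\varphi\dd\sigma$.

\begin{lem}\label{lem:sine}
Let $\sigma$ be a finite non negative Borel measure on $\RR^n$. Let $L$ be a non zero linear functional on $\Cc^\infty(\RR^n)$ such that, for all $\varphi,\rho\in\Cc^\infty(\RR^n)$, we have $|L(\varphi)|\le C\Lip(\varphi)$ and
\begin{equation}\label{eq:sine}
L(\varphi\rho)=\sigma(\varphi)L(\rho)+\sigma(\rho)L(\varphi).
\end{equation}
Then there are $a,b,w\in\RR^n$, possibly with $a=b$, such that
\[
\sigma=\frac{\delta_a+\delta_b}{2},\qquad L(\varphi)=w\cdot\int_0^1\nabla\varphi\big(ta+(1-t)b\big)\dd t\quad\text{for every }\varphi\in\Cc^\infty(\RR^n).
\]
\end{lem}
\begin{proof}
Take $\rho=\eta(\cdot/R)$ in \eqref{eq:sine}, where $\eta\in\Cc^\infty(\RR^n)$ equals $1$ near the origin, and let $R\to\infty$. We get $L(\varphi)=\sigma(\RR^n)L(\varphi)$, so $\sigma$ is a probability measure. Therefore, if we set $L(1):=0$, identity \eqref{eq:sine} extends to the algebra $\mathcal A:=\RR\oplus\Cc^\infty(\RR^n)$.

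Choose $u\in\mathcal A$ with $L(u)=1$ and, subtracting a constant, with $\sigma(u)=0$. Then $L(u\varphi)=\sigma(\varphi)$ for every $\varphi\in\mathcal A$. If $\xi\in\mathcal A$ satisfies $\sigma(\xi)=L(\xi)=0$, it follows from \eqref{eq:sine} that $\sigma(\xi^2)=L(\xi\cdot u\xi)=0$, so $\xi$ vanishes on $\supp\sigma$. The choice $\xi=\varphi-\sigma(\varphi)-L(\varphi)u$ gives
\begin{equation}\label{eq:affine}
\varphi=\sigma(\varphi)+L(\varphi)\,u\quad\text{on }\supp\sigma,\text{ for every }\varphi\in\mathcal A.
\end{equation}
Since $\mathcal A$ separates points, $u$ is injective on $\supp\sigma$. Since $L(u^2)=\sigma(u)=0$, \eqref{eq:affine} also shows that $|u|$ equals a constant $\kappa$ on $\supp\sigma$.

If $\kappa>0$, then $\sigma(u)=0$ forces $\sigma=\frac12(\delta_a+\delta_b)$ with $u(a)=\kappa$ and $u(b)=-\kappa$. By \eqref{eq:affine}, $\varphi(a)-\varphi(b)=2\kappa L(\varphi)$, which is the claim with $w=(a-b)/(2\kappa)$.

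If $\kappa=0$, then $\sigma=\delta_a$ for some $a$, and \eqref{eq:sine} says that $L$ is a derivation at $a$. By the usual identification of derivations with tangent vectors, $L(\varphi)=w\cdot\nabla\varphi(a)$ for some $w\in\RR^n$. This is the claim with $b=a$.
\end{proof}

\subsection{The directional chain rule}
Let $F\in\BV(\XX)^n$. The maps $x\mapsto F_*(p_t(x,\cdot)\mass)$ lie in the unit ball of the dual of the separable space $\Lp^1(\mu_F;C_0(\RR^n))$. Hence there are a sequence $t_k\searrow0$ and a Borel family $\{\sigma_x\}_{x\in\XX}$ of non negative measures on $\RR^n$, of mass at most $1$, such that
\begin{equation}\label{eq:young}
\heat_{t_k}(\varphi\circ F)\rightharpoonup\big(x\mapsto\sigma_x(\varphi)\big)\quad\text{weakly$^*$ in }\Lp^\infty(\mu_F),\text{ for every }\varphi\in\Cc(\RR^n).
\end{equation}
We call any such family a \emph{Young measure of $F$}. It is chosen without reference to any vector field.

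\begin{thm}\label{thm:infty}
Let $(\XX,\dist,\mass)$ be an $\RCD(K,\infty)$ space, let $\{\sigma_x\}_x$ be a Young measure of $F\in\BV(\XX)^n$ and let $v\in\VV$. The measures $\DIFF_vF_i$ are concentrated on a set of points $x$ at which $\sigma_x=\frac12(\delta_{a(x)}+\delta_{b(x)})$ for some $a(x),b(x)\in\RR^n$. For every $\varphi\in C^1(\RR^n)\cap\LIP(\RR^n)$ with $\varphi(0)=0$,
\begin{equation}\label{eq:dirchain}
\DIFF_v(\varphi\circ F)=\sum_{i=1}^n\left(\int_0^1\partial_i\varphi\big(ta+(1-t)b\big)\dd t\right)\DIFF_vF_i.
\end{equation}
\end{thm}
The integral is symmetric in $a$ and $b$. We order the two atoms lexicographically, so that they depend measurably on $x$.

\begin{proof}
\textsc{Step 1}. We read the Leibniz rule pointwise. For $\varphi\in\Cc^\infty(\RR^n)$, \eqref{eq:comp} allows us to write
\begin{equation}\label{eq:ell}
\DIFF_v\big(\varphi\circ F-\varphi(0)\big)=\ell_\varphi\,\mu_F,\qquad|\ell_\varphi|\le\|v\|_\infty\Lip(\varphi).
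\end{equation}
Let also $\rho\in\Cc^\infty(\RR^n)$, and put $f:=\varphi\circ F-\varphi(0)$ and $g:=\rho\circ F-\rho(0)$. Then
\[
(\varphi\rho)\circ F-(\varphi\rho)(0)=fg+\varphi(0)g+\rho(0)f.
\]
As the heat flow preserves constants, Proposition \ref{prop:leibniz} and \eqref{eq:young} yield
\begin{equation}\label{eq:ellsine}
\ell_{\varphi\rho}(x)=\sigma_x(\varphi)\,\ell_\rho(x)+\sigma_x(\rho)\,\ell_\varphi(x)\quad\text{for }\mu_F\text{-a.e.\ }x.
\end{equation}
Fix a countable $\QQ$-subalgebra $\mathcal D$ of $\Cc^\infty(\RR^n)$ that is dense for the norm $\sup|\varphi|+\Lip(\varphi)$. Outside a single $\mu_F$-null set, the map $\varphi\mapsto\ell_\varphi(x)$ is $\QQ$-linear on $\mathcal D$ and satisfies there both \eqref{eq:ellsine} and the bound in \eqref{eq:ell}. It extends by continuity to a linear functional $L_x$ on $\Cc^\infty(\RR^n)$ with the same two properties. By the same bound, $L_x(\varphi)=\ell_\varphi(x)$ $\mu_F$-a.e.\ for each $\varphi\in\Cc^\infty(\RR^n)$. At every point of the measurable set $G:=\{x:L_x\ne0\}$, Lemma \ref{lem:sine} applies to $\sigma_x$ and $L_x$, and provides $a(x),b(x),w(x)$.

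\noindent\textsc{Step 2}. Let $\varphi$ be as in the statement. By cut-off and mollification, choose equi-Lipschitz $\varphi_j\in\Cc^\infty(\RR^n)$ with $\nabla\varphi_j\to\nabla\varphi$ locally uniformly. The functions $\varphi_j\circ F-\varphi_j(0)$ are dominated by $C|F|$, so they converge to $\varphi\circ F$ in $\Lp^1(\mass)$. By \eqref{eq:defDv}, $\ell_{\varphi_j}\mu_F\to\DIFF_v(\varphi\circ F)$ in duality with $\LIPb(\XX)$. On the other hand, the functions $x\mapsto L_x(\varphi_j)$ are equibounded, vanish outside $G$, and are given on $G$ by Lemma \ref{lem:sine}. Dominated convergence gives
\[
\DIFF_v(\varphi\circ F)=\chi_G\left(w\cdot\int_0^1\nabla\varphi\big(ta+(1-t)b\big)\dd t\right)\mu_F.
\]
For $\varphi(z)=z_i$ this reads $\DIFF_vF_i=\chi_Gw_i\,\mu_F$. Both assertions follow.
\end{proof}

\begin{rem}
The pair $\{a,b\}$ does not depend on the sequence $\{t_k\}_k$, up to $\sum_i|\DIFF_vF_i|$-null sets. Indeed, $L_x$ does not depend on it, and if $L_x(\rho)=1$, then \eqref{eq:sine} gives $\sigma_x(\varphi)=L_x(\rho\varphi)-\frac12L_x(\rho^2)L_x(\varphi)$.\fr
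\end{rem}

\section{The theory in finite dimension}\label{sec:finite}
From now on $(\XX,\dist,\mass)$ is an $\RCD(K,N)$ space. It remains to express \eqref{eq:dirchain} in terms of the objects that appear in \eqref{eq:intro}.

\subsection{The distributional differential}\label{sec:differential}
Let $f\in\BV(\XX)$. Writing $f=\int_\RR\operatorname{sign}(s)\chi_{E_s}\dd s$ and using Theorem \ref{thm:GG} and \eqref{eq:coarea}, we find $|\int f\dive v\dd\mass|\le\int|v|\dd|\DIFF f|$ for every $v\in\VV$. The Riesz theorem in $\Lp^2_{|\DIFF f|}(T\XX)$ then provides a field $\nu_f$ such that
\begin{equation}\label{eq:parts}
\int_\XX f\dive v\dd\mass=-\int_\XX v\cdot\nu_f\dd|\DIFF f|\quad\text{for every }v\in\VV.
\end{equation}
Replacing $v$ with $\psi v$, we obtain
\begin{equation}\label{eq:polar}
\DIFF_vf=v\cdot\nu_f\,|\DIFF f|.
\end{equation}
In particular $\nu_f$ is unique, by \eqref{eq:gen}.

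We set $\DIFF f:=\nu_f|\DIFF f|$ and $\DIFF F:=(\DIFF F_1,\dots,\DIFF F_n)$. Objects of the form $\nu\mu$ are added, multiplied by functions and compared through their densities with respect to a common dominating measure. The differential $\nu_F|\DIFF F|$ of \cite{BG22a} is defined by an integration by parts formula whose components include \eqref{eq:parts}, so by uniqueness it is the same object.

\subsection{Fine properties}
We describe the traces through the following notion, which at jump points is that of jump value in \cite{CKS23}.

\begin{defn}
Let $F\in\BV(\XX)^n$ and $x\in\XX$. The set $V_F(x)$ of approximate values of $F$ at $x$ consists of those $z\in\RR^n$ such that $\{|F-z|<\varepsilon\}$ has positive upper density at $x$ for every $\varepsilon>0$. If $V_F(x)$ has one or two elements, we write $V_F(x)=\{F^l(x),F^r(x)\}$, in either order.
\end{defn}

\begin{rem}\label{rem:traces}
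This agrees with the notation of \cite{BG22a}. There, the traces are required to satisfy one of two conditions at $|\DIFF F|$-a.e.\ $x$. Either $F^l(x)=F^r(x)$ is the Lebesgue value of $F$ at $x$, or
\[
\lim_{r\searrow0}\fint_{B_r(x)\cap E}|F-F^r(x)|\dd\mass=\lim_{r\searrow0}\fint_{B_r(x)\setminus E}|F-F^l(x)|\dd\mass=0
\]
for a set $E$ such that both $E$ and $\XX\setminus E$ have positive upper density at $x$. In both cases Chebyshev's inequality gives $V_F(x)=\{F^l(x),F^r(x)\}$. We use this observation only to compare the two statements: that $V_F(x)$ has one or two elements almost everywhere is proved in Theorem \ref{thm:main}.\fr
\end{rem}

\begin{prop}\label{prop:support}
Let $\{\sigma_x\}_x$ be a Young measure of $F\in\BV(\XX)^n$. Then $\supp\sigma_x=V_F(x)$ for $\mu_F$-a.e.\ $x$.
\end{prop}
\begin{proof}
As in the proof of \cite[Lemma 3.23]{BG22a}, we compare the heat kernel at two times: \eqref{eq:gauss} and doubling give $p_t(x,y)\le Ce^{-\dist(x,y)^2/(30t)}p_{2t}(x,y)$ for $t\le1$. We use this outside $B_{R\sqrt t}(x)$, and \eqref{eq:gauss} inside. For every Borel set $E$, $t\le1$ and $R\ge1$, we obtain
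\begin{equation}\label{eq:heatballs}
C^{-1}\theta_{\sqrt t}(E,x)\le\heat_t\chi_E(x)\le C_R\,\theta_{R\sqrt t}(E,x)+Ce^{-R^2/30}.
\end{equation}

Applying \eqref{eq:coarea} to the functions $|q|-|F-q|$, $q\in\QQ^n$, we find a countable base $\mathcal U$ of open balls of $\RR^n$ such that $F^{-1}(U)$ has finite perimeter for every $U\in\mathcal U$. For $\mu_F$-a.e.\ $x$, the conclusion of Theorem \ref{thm:ambrosio} holds at $x$ for all these sets, and
\begin{equation}\label{eq:sandwich}
\liminf_k\heat_{t_k}(\varphi\circ F)(x)\le\sigma_x(\varphi)\le\limsup_k\heat_{t_k}(\varphi\circ F)(x)\quad\text{for every }\varphi\in\Cc(\RR^n).
\end{equation}
Here \eqref{eq:sandwich} follows from \eqref{eq:young} and Fatou's lemma, applied to a countable uniformly dense family of functions $\varphi$. Fix such a point $x$.

If $z\notin V_F(x)$, some set $E=\{|F-z|<\varepsilon\}$ has density $0$ at $x$. By \eqref{eq:heatballs}, $\heat_t\chi_E(x)\to0$. Then \eqref{eq:sandwich} gives $\sigma_x(B_\varepsilon(z))=0$, so $z\notin\supp\sigma_x$.

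If $z\in V_F(x)$, let $\varphi\in\Cc(\RR^n)$ be non negative with $\varphi(z)>0$. Choose $U\in\mathcal U$ containing $z$ with $\inf_U\varphi>0$. The set $F^{-1}(U)$ has positive upper density at $x$, hence positive lower density. By \eqref{eq:heatballs} and \eqref{eq:sandwich}, $\sigma_x(\varphi)>0$. Thus $z\in\supp\sigma_x$.
\end{proof}

\subsection{Calculus rules}
By Subsection \ref{sec:differential} and Remark \ref{rem:traces}, the following statement contains \cite[Theorem 3.38]{BG22a}.

\begin{thm}[Vol'pert chain rule]\label{thm:main}
Let $F\in\BV(\XX)^n$, where $(\XX,\dist,\mass)$ is an $\RCD(K,N)$ space. For $|\DIFF F|$-a.e.\ $x$, the set $V_F(x)$ has one or two elements. If $\varphi:\RR^n\to\RR^m$ is Lipschitz, of class $C^1$ and vanishes at the origin, then $\varphi\circ F\in\BV(\XX)^m$ and
\begin{equation}\label{eq:main}
\DIFF(\varphi\circ F)=\left(\int_0^1\nabla\varphi\big(tF^r+(1-t)F^l\big)\dd t\right)\DIFF F.
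\end{equation}
\end{thm}
\begin{proof}
\textsc{Step 1}. We prove the first assertion. By Proposition \ref{prop:support}, the set of points where $V_F$ has neither one nor two elements is $\mu_F$-measurable. Let $B$ be a Borel subset of it, and let $E$ be any set of finite perimeter and finite measure. For every $x$, the set $V_F(x)$ is the projection of $V_{(F,\chi_E)}(x)\subseteq\RR^n\times\{0,1\}$ onto $\RR^n$, because upper density is monotone and subadditive. Hence $V_{(F,\chi_E)}$ has neither one nor two elements on $B$.

Theorem \ref{thm:infty} and Proposition \ref{prop:support}, applied to $(F,\chi_E)$, now give $|\DIFF_v\chi_E|(B)=0$ for every $v\in\VV$. In other words, $v\cdot\nu_E=0$ $\per(E,\cdot)$-a.e.\ on $B$. Since $|\nu_E|=1$, \eqref{eq:gen} implies $\per(E,B)=0$. As $E$ is arbitrary, \eqref{eq:coarea} yields $\mu_F(B)=0$.

\noindent\textsc{Step 2}. Arguing on each component, we may assume $m=1$. By \eqref{eq:comp}, $\varphi\circ F\in\BV(\XX)$, and the difference of the two sides of \eqref{eq:main} has the form $w\,\mu_F$ with $w\in\tancap$. Let $v\in\VV$. By Proposition \ref{prop:support}, \eqref{eq:dirchain} holds with $\{a,b\}=\{F^l,F^r\}$. By \eqref{eq:polar}, this says that $w\cdot v=0$ $\mu_F$-a.e. Therefore $|w|=0$ $\mu_F$-a.e., by \eqref{eq:gen}.
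\end{proof}

\end{document}
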